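\documentclass[a4paper,12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}
\DeclareMathOperator{\cone}{cone}
\DeclareMathOperator{\hgt}{ht}

\begin{document}

\title{The complexity of subword reversing in Artin--Tits monoids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Autord and Dehornoy asked how many steps subword reversing can take on braid words of given length when the number of strands is not fixed. They obtained a quartic lower bound and an exponential upper bound. We prove that one polynomial, in the length of the word and the largest finite entry of the Coxeter matrix, bounds every convergent reversing in every Artin--Tits monoid. It follows that the existence of a common multiple can be decided in polynomial time with the presentation as part of the input.
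\end{abstract}

\maketitle

\section{Introduction}

Subword reversing is a rewriting procedure introduced by Dehornoy (see \cite{De97,De11}) and implicit in the work of Brieskorn and Saito \cite{BS}. It replaces a factor $s^{-1}t$ by $vu^{-1}$ whenever $sv=tu$ is a defining relation. In an Artin--Tits monoid it solves the word problem and computes least common multiples, and in spherical type it also solves the word problem of the group. A step can lengthen the word, and when there is no common multiple the procedure may run forever.

For a fixed monoid of spherical type the number of steps is at most quadratic in the length of the input \cite{De11}. By the finite Garside families of Dehornoy, Dyer and Hohlweg \cite{DDH,DH}, the same is true of convergent reversings in any fixed Artin--Tits monoid; see \cite{DG,Me} for algorithms based on such families. These arguments give no polynomial control of the dependence on the monoid. For the braid monoid on $n$ strands, the family already has $n!$ elements. Autord and Dehornoy \cite{AD} raised the problem of bounding the number of steps in terms of the length alone, independently of $n$ (see also \cite[\S4]{De11}). They found words of length $k$ that need on the order of $k^4$ steps, but could prove only an exponential upper bound. They also pointed out that their methods depend on special properties of permutations.

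The purpose of this paper is to prove a polynomial bound valid for all Artin--Tits monoids at once. We show that there is an absolute constant $C$ such that a convergent reversing of a word of length $k$ has at most $(k+M)^C$ steps, where $M$ is the largest finite entry of the Coxeter matrix. To do so we attach a root to each letter and subdivide the reversing diagram repeatedly. The Tits form is positive on the cone of an inversion set, and this lets us bound the depth of the subdivision by Ovsienko's theorem on integral quadratic forms. We also prove that the low elements of a Coxeter group have length polynomial in the rank and in $M$. Our value of $C$ is very large, and we do not determine the best exponent.

In \S\ref{prelim} we fix the notation, recall the results we need and relate reversing to inversion sets. We treat reversings that use only relations of length at most six in \S\ref{small}, and remove this restriction in \S\ref{large}. In both sections the words are reduced and the bound depends on the length of the output. In \S\ref{low} we estimate the length of low elements, and in \S\ref{main} we deduce the main theorem.

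\section{Notation and preliminaries}\label{prelim}

We write $[k]=\{1,\dots,k\}$ and denote the length of a word $z$ by $|z|$. All constants implied by the notation $O(\cdot)$ are absolute. Our references for Coxeter groups are \cite{BB,Bou,Hu}.

Let $(W,S)$ be a Coxeter system of finite rank $n$, with length function $\ell$. The entries $m(s,t)$ of its Coxeter matrix, for $s\ne t$, are called \emph{labels}. We let $M$ be the largest finite label, or $2$ if there is none, and put
\[h=\max(2n,30,M).\]
Let $V$ be the real vector space with basis $\{\alpha_s\}_{s\in S}$ and bilinear form $B(\alpha_s,\alpha_t)=-\cos(\pi/m(s,t))$. Let $\Phi=\Phi^+\sqcup\Phi^-$ be the root system. The \emph{height} $\hgt(x)$ of $x\in V$ is the sum of its coefficients. On a positive definite subspace we write $\|x\|=B(x,x)^{1/2}$.

For $w\in W$ we let
\[\Phi(w)=\Phi^+\cap w(\Phi^-),\qquad \mathcal C(w)=\cone\Phi(w).\]
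Every root in $\mathcal C(w)$ belongs to $\Phi(w)$. A word $s_1\cdots s_k$ for $w$ is reduced if and only if all the roots $s_1\cdots s_{j-1}(\alpha_{s_j})$ are positive. In this case they are distinct and form $\Phi(w)$.

We use the following known facts.
\begin{enumerate}
\item[(R1)] A subgroup generated by $k$ reflections is a Coxeter group with at most $k$ canonical generators, and these include all simple reflections in the subgroup. Their positive roots are the simple roots of the root system of the subgroup. The product of two of them is either $-\cos(\pi/p)$, for an integer $p\ge2$, or at most $-1$ \cite{Deo,Dy90}.
\item[(R2)] In such a root system, if the simple roots are linearly independent, every nonzero coefficient of a root has absolute value at least $1$ \cite{Br}. In particular, positive roots have height at least $1$.
\item[(R3)] The Gram matrix of the simple roots of a finite reflection subgroup has least eigenvalue at least $2/h^2$.
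\end{enumerate}
To see (R3), recall that a finite dihedral reflection subgroup lies in a conjugate of a finite standard parabolic subgroup of rank two. So a finite reflection subgroup has labels at most $M$ and rank at most $n$. Each of its components therefore has Coxeter number $h'\le h$, and least eigenvalue $1-\cos(\pi/h')\ge 2/h^2$.

The set of \emph{small roots} \cite{BH}, \cite[\S4.7]{BB} is the smallest set that contains the simple roots, and contains $s(\beta)$ whenever it contains $\beta$ and $-1<B(\beta,\alpha_s)<0$. An element $w$ is \emph{low} if $\mathcal C(w)$ is generated by small roots. The identity and the elements of $S$ are low.

\begin{thm}[{\cite[Theorem 1.1]{DH}}]\label{suffix}
If $w=xy$ is low and $\ell(w)=\ell(x)+\ell(y)$, then $y$ is low.
\end{thm}

\begin{thm}[{Ovsienko; see \cite[\S1.0]{Ri}}]\label{ovs}
Let $q(x)=\sum_ax_a^2+\sum_{a<b}q_{ab}x_ax_b$ with $q_{ab}\in\mathbb Z$. Suppose that $q(x)>0$ for every nonzero $x\in\mathbb Z_{\ge0}^k$. Then every $x\in\mathbb Z_{\ge0}^k$ with $q(x)=1$ has all coordinates at most $6$.
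\end{thm}

The next proposition supplies the hypothesis of Theorem \ref{ovs}. It is closely related to the separation of inversion sets from the imaginary cone \cite{Dy12,HL}. We prove it in the form we need.

\begin{prop}\label{positive}
Let $w\ne e$, and let $\mu(w)$ be the minimum of $B(x,x)$ over all $x\in\mathcal C(w)$ with $\hgt(x)=1$. Then $\mu(w)>0$, and the minimum is attained on a face of $\mathcal C(w)$ whose span is positive definite.
\end{prop}

\begin{proof}
Write $\mu=\mu(w)$. Choose a minimizer $x$ for which the smallest face $F$ containing $x$ has least dimension. Let $U$ be the span of $F$ and $U_0=U\cap\ker\hgt$. Since $x$ is in the relative interior of $F$, we have $B(x,z)=0$ and $B(z,z)\ge0$ for $z\in U_0$. If $B(z,z)=0$ for a nonzero $z\in U_0$, moving $x$ in the direction $z$ gives a minimizer on a proper face of $F$. So $U_0$ is positive definite, and it remains to prove that $\mu>0$.

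Suppose that $\mu\le0$, and let $W_U$ be generated by the reflections whose roots lie in $U$. We claim that $\hgt(g(x))>0$ for all $g\in W_U$. If $\mu=0$, then $x$ is orthogonal to $U$ and is fixed by $W_U$. Let $\mu<0$. If $y\in U$ satisfies $B(y,y)<0$, so does every point of the segment joining $y$ to its image under a reflection with root in $U$. This segment misses $U_0$, so its endpoints have heights of the same sign. The claim follows.

Write $w=gw'$, with $g\in W_U$ and $w'$ of minimal length in $W_Uw$. Then $w'^{-1}$ sends all positive roots in $U$ to positive roots. Hence $g^{-1}(\beta)$ is negative for every $\beta\in\Phi(w)\cap U$. As $x$ is a nonnegative combination of these roots, $\hgt(g^{-1}(x))<0$, a contradiction.
\end{proof}

We now recall reversing from \cite{De97,De11}. If $m(s,t)$ is finite, let $\theta(s,t)$ be the alternating word $tst\cdots$ of length $m(s,t)-1$; in particular $\theta(s,s)$ is empty. The Artin--Tits monoid $A^+$ has generators $S$ and relations $s\theta(s,t)=t\theta(t,s)$. A \emph{step} transforms a word on $S\cup S^{-1}$ by a replacement
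\[s^{-1}t\ \longrightarrow\ \theta(s,t)\,\theta(t,s)^{-1}\qquad(m(s,t)<\infty).\]
A word $z$ is \emph{convergent} if some sequence of steps leads to a word $v'u'^{-1}$ with $u',v'$ positive.

Two different steps available in a word involve disjoint letters, so they commute. Therefore all maximal sequences of steps from a convergent word $z$ have the same result and the same length $T(z)$. Every factor of a word in such a sequence is convergent. For positive words $u,v$, we call the pair $(u,v)$ convergent if $u^{-1}v$ is, and put $T(u,v)=T(u^{-1}v)$.

\begin{thm}[\cite{BS}, \cite{De11}]\label{complete}
The pair $(u,v)$ is convergent if and only if $u$ and $v$ have a common right multiple in $A^+$. If $u^{-1}v$ reverses to $v'u'^{-1}$, then $uv'$ and $vu'$ represent their least common right multiple.
\end{thm}

The steps for a convergent pair $(u,v)$ form its \emph{reversing diagram}. One starts with two directed paths $u,v$ from a common source. A step attaches paths $\theta(s,t)$ and $\theta(t,s)$, with a common endpoint, to two edges $s,t$ that leave the same vertex. We identify the occurrences of letters with the edges of this diagram.

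In such a step, the letters of $\theta(s,t)$ are the \emph{children} of $t$, and those of $\theta(t,s)$ are the children of $s$. The last letter of each of these two words is the \emph{heir} of its parent. The other children are \emph{fresh}. The \emph{descendants} of a letter are the letter itself and the descendants of its children.

Let $u=s_1\cdots s_p$ and $v=t_1\cdots t_q$. Put $u_{i,0}=s_i$ and $v_{0,j}=t_j$, and define positive words $u_{i,j},v_{i,j}$ by requiring that $u_{i,j-1}^{-1}v_{i-1,j}$ reverses to $v_{i,j}u_{i,j}^{-1}$. The $pq$ convergent pairs $(u_{i,j-1},v_{i-1,j})$ are the \emph{cells} of $(u,v)$, and the one with $(i,j)=(p,q)$ is the \emph{last cell}. The letters of $u_{i,j}$ descend from $s_i$, those of $v_{i,j}$ descend from $t_j$, and
\begin{equation}\label{grid}
T(u,v)=\sum_{i\in[p],\,j\in[q]}T(u_{i,j-1},v_{i-1,j}).
\end{equation}

A letter of $u$ or $v$ is \emph{inner} if it is not the last letter of its word. A \emph{weighting} assigns a nonnegative real number to each letter of the diagram, subject to two rules: an heir has the weight of its parent, and the weight of a fresh letter is at least the sum of the weights of the two letters reversed in the step that creates it. A weighted pair has \emph{level} $k$ if all letters of its two words have weight at least $1$ and all inner letters have weight at least $k$.

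\begin{lem}\label{level}
Let $(u,v)$ be a convergent pair.
\begin{enumerate}
\item Every inner letter of a cell of $(u,v)$ descends from a fresh letter.
\item If $(u,v)$ has level $k$ for some weighting, then all its cells have level $k+1$.
\end{enumerate}
\end{lem}

\begin{proof}
By symmetry it suffices to consider $v_{i-1,j}$. At most one of its letters is obtained from $t_j$ by passing to heirs only. If there is such a letter, it is the last one. Every other letter descends from a fresh letter, created in a step between a descendant of $t_j$ and a descendant of one of $s_1,\dots,s_{i-1}$. This proves (1). The letters $s_1,\dots,s_{i-1}$ are inner, and weights do not decrease from parent to child. So that fresh letter has weight at least $k+1$, which proves (2).
\end{proof}

Each vertex of the diagram determines an element of $W$: the source is $e$, and a letter $s$ goes from $g$ to $gs$. The \emph{root} of this letter is $g(\alpha_s)$.

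\begin{lem}\label{roots}
Let $u,v$ be reduced words and suppose that $u^{-1}v$ reverses to $v'u'^{-1}$. Let $w\in W$ be represented by $uv'$.
\begin{enumerate}
\item An heir has the root of its parent. A fresh letter has root $a\alpha+b\beta$ with $a,b\ge1$, where $\alpha\ne\beta$ are the roots of the two reversed letters.
\item The words $uv'$ and $vu'$ are reduced, and $\mathcal C(w)=\mathcal C(u)+\mathcal C(v)$.
\item All letters have their roots in $\Phi(w)$. Every directed path in the diagram is a reduced word of length at most $\ell(w)$.
\end{enumerate}
\end{lem}

\begin{proof}
For $2\le m=m(s,t)<\infty$, the roots of the word $s\theta(s,t)$ are
\[\frac{\sin(j\pi/m)}{\sin(\pi/m)}\,\alpha_s+\frac{\sin((j-1)\pi/m)}{\sin(\pi/m)}\,\alpha_t,\qquad j\in[m].\]
This gives (1). By induction, the root of every letter lies in $\mathcal C(u)+\mathcal C(v)$ and so is positive. Hence all directed paths from the source are reduced, and (2) follows. The root of every letter then lies in $\mathcal C(w)$, hence in $\Phi(w)$. Any directed path extends backwards to the source, so it is reduced and its roots are distinct.
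\end{proof}

In the situation of Lemma \ref{roots} we write $L(u,v)=\ell(w)$. Every cell $(u_1,v_1)$ of $(u,v)$ is again a pair of reduced words, and $L(u_1,v_1)\le L(u,v)$.

\section{Labels at most six}\label{small}

In this section we bound the weights that can occur in a diagram. Theorem \ref{ovs} needs an integral form, so we pass to a Coxeter group with labels in $\{2,3,\infty\}$. The construction is the unfolding used by M\"uhlherr \cite{Mu}, Crisp \cite{Cr} and Paris \cite{Pa}.

Assume that all finite labels of $W$ are at most $6$. Define a Coxeter graph on $\tilde S=S\times[30]$ with no edges inside a fibre $\{s\}\times[30]$. For $s\neq t$, the edges between the fibres of $s$ and $t$ depend on $m=m(s,t)$ as follows.
\begin{itemize}
\item If $m=2$ there are none.
\item If $3\le m\le6$ they have label $3$ and form a disjoint union of paths, each with $m-1$ vertices, covering both fibres. This is possible since $m-1$ divides $60$, and divides $30$ when it is odd.
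\item If $m=\infty$ they form a perfect matching and have label $\infty$.
\end{itemize}
Let $\tilde W$ be the corresponding Coxeter group, with bilinear form $\tilde B$, and put $\varphi(s)=\prod_{i\in[30]}(s,i)$.

In type $A_{m-1}$, take the products of the generators in each of the two colour classes. An alternating product of $m$ such factors is a reduced word for the longest element \cite[Ch.~V, \S6, Ex.~2]{Bou}. Hence $\varphi$ defines a homomorphism $W\to\tilde W$. It sends alternating words in $s,t$ of length at most $m(s,t)$ to reduced words, and this is also clear when $m(s,t)=\infty$.

\begin{lem}\label{unfold}
We have $\ell(\varphi(g))=30\,\ell(g)$ for all $g\in W$.
\end{lem}

\begin{proof}
This is clear for $\ell(g)\le1$. Suppose that it holds up to length $k\ge1$, and let $\ell(g)=k<\ell(gs)$. Choose a right descent $t$ of $g$ and write $g=g'z$, with $z\in\langle s,t\rangle$ and $g'$ minimal in its coset. Then $\ell(g')<k$, so the statement holds for $g'$, $g's$ and $g't$. Thus $\varphi(g')$ has no right descent in $\{s,t\}\times[30]$. It follows that
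\[\ell(\varphi(gs))=\ell(\varphi(g'))+\ell(\varphi(zs))=30(k+1).\qedhere\]
\end{proof}

The \emph{packet} of a letter going from $g$ to $gs$ is the set of the $30$ roots $\varphi(g)(\alpha_{(s,i)})$ of $\tilde W$.

\begin{lem}\label{packet}
An heir has the packet of its parent. Each root in the packet of a fresh letter is a nonnegative integral combination of the packets of the two reversed letters, involving at least one root from each.
\end{lem}

\begin{proof}
By translation we may assume that the reversed letters $s\ne t$ start at $e$. The packets along $s\theta(s,t)$ partition the positive roots of the parabolic subgroup generated by $\{s,t\}\times[30]$. The first packet consists of the roots $\alpha_{(s,i)}$.

Deleting the last letter of $s\theta(s,t)$ leaves $\theta(t,s)$. Since $\varphi(t\theta(t,s))$ is reduced, no $\alpha_{(t,i)}$ lies in a packet along $\theta(t,s)$. So the last packet consists of the roots $\alpha_{(t,i)}$.

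The roots in the remaining packets are not simple. Their supports are connected, and therefore meet both fibres. The same argument applies to $t\theta(t,s)$.
\end{proof}

We now let $W$ be arbitrary again.

\begin{prop}\label{smallprop}
Let $(u,v)$ be a convergent pair of reduced words, and suppose that $m(s,t)\le6$ for each of its steps $s^{-1}t$. Then $T(u,v)\le L(u,v)^{722}$.
\end{prop}

\begin{proof}
Replace all labels greater than $6$ by $\infty$. The words $u,v$ remain reduced, and neither the diagram nor $L=L(u,v)$ changes. So we may use the construction above.

Let $w$ be as in Lemma \ref{roots}. Let $(\beta_a)$ be the family of all roots in the packets of the letters of $u$ and $v$, with repetitions. By Lemmas \ref{roots} and \ref{unfold} they belong to $\Phi(\varphi(w))$. Since $2\tilde B$ is integral on roots, Proposition \ref{positive} shows that
\[q(x)=\tilde B\Big(\sum_ax_a\beta_a,\sum_ax_a\beta_a\Big)\]
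satisfies the hypotheses of Theorem \ref{ovs}.

Fix a letter $s_i$ of $u$ and a letter $t_j$ of $v$, and mark the $60$ indices of their packets. Give weight $1$ to $s_i$ and $t_j$, and weight $0$ to the other letters of $u$ and $v$. Extend this to a weighting by giving each fresh letter exactly the sum of the weights of the two reversed letters.

By Lemma \ref{packet} and induction, each root in the packet of a letter of weight $k$ can be written as $\sum_ax_a\beta_a$, where the $x_a$ are nonnegative integers and the marked ones have sum at least $k$. Here $q(x)=1$, so Theorem \ref{ovs} gives $k\le360$.

The cell of index $(i,j)$ has level $1$. Subdivide it into its cells, subdivide each of these, and so on, $360$ times in all. We obtain at most $L^{720}$ pairs, and they have level $361$ by Lemma \ref{level}. So they have no inner letters, and each takes at most one step. There are at most $L^2$ choices of $(i,j)$, and the result follows from \eqref{grid}.
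\end{proof}

\begin{rem}
If all labels lie in $\{2,3,\infty\}$, no unfolding is needed. The weights are then at most $12$, and the proof gives $T(u,v)\le L(u,v)^{26}$.
\end{rem}

\section{Labels at least seven}\label{large}

Unfolding arbitrary labels would give an exponent that depends on $M$. We avoid this by showing that fresh letters never take part in a step with a large label. Given $w\in W$, call a root \emph{decomposable} if it equals $a\gamma+b\gamma'$ with $a,b>0$ and distinct $\gamma,\gamma'\in\Phi(w)$.

\begin{prop}\label{extreme}
Let $7\le m(s,t)<\infty$ and $g,w\in W$. If $\alpha=g(\alpha_s)$ and $\beta=g(\alpha_t)$ belong to $\Phi(w)$, then neither is decomposable.
\end{prop}

\begin{proof}
Put $\vartheta=\pi/m(s,t)$. The plane $P$ spanned by $\alpha,\beta$ is positive definite, so $V=P\oplus P^\perp$. Write $\bar x$ for the projection of $x$ to $P$. We first show that
\begin{equation}\label{collar}
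\|\bar\eta\|\ge1/\cos\vartheta\qquad\text{for every root }\eta\notin P\cup P^\perp.
\end{equation}
For this we may assume that $g=e$. By (R1), the subgroup generated by $s$, $t$ and the reflection in $\eta$ has three linearly independent simple roots $\alpha_s,\alpha_t,\eta_0$. By (R2), $\eta\in c\eta_0+P$ with $|c|\ge1$. If $\eta_0$ were orthogonal to $P$, we would have $\eta=\pm\eta_0\in P^\perp$. So the numbers $x=B(\eta_0,\alpha_s)$ and $y=B(\eta_0,\alpha_t)$ are nonpositive, and one of them is at most $-1/2$. Since $\tan(\pi/7)<1/2$,
\[\|\bar\eta_0\|^2=\frac{x^2+y^2+2xy\cos\vartheta}{\sin^2\vartheta}\ge\frac1{4\sin^2\vartheta}\ge\frac1{\cos^2\vartheta}.\]
Comparing the components in $P^\perp$ gives $\|\bar\eta\|^2-1=c^2(\|\bar\eta_0\|^2-1)$, and \eqref{collar} follows.

Now let $\eta\in\Phi(w)$ lie outside $P\cup P^\perp$. The sector $\cone(\alpha,-\beta)$ has angle $\vartheta$. If it contained $\bar\eta$, then \eqref{collar} would give $B(\eta,\beta)\le-1$. Hence $B(\eta+\beta,\eta+\beta)\le0$, contradicting Proposition \ref{positive}. The sector $\cone(-\alpha,\beta)$ is excluded in the same way. If $\bar\eta\in\cone(-\alpha,-\beta)$, then $\eta-\bar\eta\in\mathcal C(w)$ and
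\[B(\eta-\bar\eta,\eta-\bar\eta)=1-\|\bar\eta\|^2<0,\]
which is again impossible. Thus $\bar\eta$ lies in the interior of $\cone(\alpha,\beta)$.

The positive roots in $P$ also lie in $\cone(\alpha,\beta)$. So every $\gamma\in\Phi(w)$ projects into this cone, and it projects into $\mathbb R_{\ge0}\alpha$ only if $\gamma=\alpha$ or $\gamma\in P^\perp$. Suppose that $\alpha=a\gamma+b\gamma'$ with $a,b>0$ and $\gamma,\gamma'\in\Phi(w)$. Both $\gamma$ and $\gamma'$ project into $\mathbb R_{\ge0}\alpha$, and they are not both in $P^\perp$. Hence one of them equals $\alpha$, and then so does the other. The proof for $\beta$ is the same.
\end{proof}

\begin{thm}\label{reduced}
In any Coxeter system, every convergent pair $(u,v)$ of reduced words satisfies $T(u,v)\le L(u,v)^{727}$.
\end{thm}

\begin{proof}
Let $w$ be as in Lemma \ref{roots} and $L=\ell(w)$. By that lemma, all descendants of fresh letters have decomposable roots. By Proposition \ref{extreme}, they only take part in steps with $m(s,t)\le6$.

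Fix a cell $(u_1,v_1)$ of $(u,v)$. As long as $u_k$ and $v_k$ are nonempty and one of them has an inner letter, let $(u_{k+1},v_{k+1})$ be the last cell of $(u_k,v_k)$. In any other cell of $(u_k,v_k)$, each step involves a descendant of an inner letter of $u_k$ or $v_k$. By Lemma \ref{level}(1), this is a descendant of a fresh letter. So Proposition \ref{smallprop} applies to all these cells, and
\[T(u_k,v_k)\le(L^2-1)L^{722}+T(u_{k+1},v_{k+1}).\]

By Lemma \ref{roots}(1), the heights of the roots form a weighting, and all weights are at least $1$. Lemma \ref{level}(2) shows that the least height of an inner letter of $(u_k,v_k)$ increases strictly with $k$. There are only $L$ roots in $\Phi(w)$, so the construction stops after at most $L$ subdivisions. The final pair takes at most one step. Therefore
\[T(u_1,v_1)\le L(L^2-1)L^{722}+1\le L^{725},\]
and we sum over the at most $L^2$ cells of $(u,v)$.
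\end{proof}

\section{Low elements}\label{low}

To apply Theorem \ref{reduced} we need to bound $L$. We start with the heights of small roots. These roots were described explicitly by Brink \cite{Br}, but a rough estimate is enough here and we prove it directly. The monotonicity used at the beginning of the proof comes from the finiteness argument of Brink and Howlett \cite{BH}.

\begin{lem}\label{height}
Every small root has height $O(h^5)$.
\end{lem}

\begin{proof}
A small root is the last term of a sequence $\beta_0,\beta_1,\dots$ in which $\beta_0$ is simple and $\beta_{k+1}=s_k(\beta_k)$, with $-1<B(\beta_k,\alpha_{s_k})<0$. Each move increases the height by less than $2$. It changes the sign of the product with $\alpha_{s_k}$ and does not increase the products with the other simple roots. Hence $B(\beta_k,\alpha_r)\le1$ for all $k$ and $r$, and the nonempty sets
\[J_k=\{r\in S: B(\beta_k,\alpha_r)>-1\}\]
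decrease with $k$. So the sequence splits into at most $n$ runs on which $J_k$ is constant.

Let $\beta$ and $\beta'$ be the first and last terms of a run with $J_k=J$. Then $\beta'-\beta$ is supported on $J$. Let $K$ be a connected component of the Coxeter graph on $J$, and let $d=\sum_{r\in K}d_r\alpha_r$ be the part of $\beta'-\beta$ supported on $K$. Performing only the moves in $K$ shows that $\beta+d$ is a small root. Moreover
\begin{equation}\label{products}
d_r\ge0,\qquad|B(\beta,\alpha_r)|\le1,\qquad|B(d,\alpha_r)|\le2\qquad(r\in K).
\end{equation}
It suffices to show that $d_r=O(h^3)$ for all $r\in K$.

We will use the following estimate. Suppose that $y=\sum y_r\alpha_r$ has nonnegative coefficients, that its support generates a finite group, and that $B(y,\alpha_r)\le2$ for all $r$ in the support. By (R3),
\[\hgt(y)^2\le n\sum y_r^2\le\tfrac12nh^2B(y,y)\le nh^2\hgt(y),\]
so $\hgt(y)\le h^3$. There are three cases.

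(1) \emph{$K$ is of finite type.} Apply the estimate to $y=d$.

(2) \emph{$K$ is of affine type.} Let $\delta$ be the positive null vector of $K$ with least coefficient $1$. Its coefficients are $O(1)$. Write $d=c\delta+y$, with $c\geq0$ as large as possible subject to $y$ having nonnegative coefficients. Then $y$ is supported on a proper subset of $K$, so $\hgt(y)\le h^3$. As $\beta$ and $\beta+d$ are roots,
\[2cB(\beta,\delta)+2B(\beta,y)+B(y,y)=0.\]
By \eqref{products}, this gives $c\,|B(\beta,\delta)|\le2h^3$.

If the support of $\beta$ has a vertex outside $K$ and adjacent to $K$, then $B(\beta,\delta)\le-1/2$ by (R2), so $c\le4h^3$ and we are done. Otherwise this support, being connected, is either orthogonal to $K$ or contained in $K$. In the first case no move in $K$ occurs and $d=0$. In the second case $\beta+d$ is a small root of an affine Weyl group. In the crystallographic normalization these roots are $\gamma$ and $\delta-\gamma$, with $\gamma$ a positive root of the finite root system (see \cite[\S3]{DH}). So the coefficients of $\beta+d$ are $O(1)$.

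(3) \emph{$K$ is neither finite nor affine.} The proof of the classification of finite Coxeter groups \cite[\S2.7]{Hu} shows that, by deleting vertices and lowering labels, one obtains from $K$ a graph $K_0$ which is either a connected affine graph or a path with labels $(3,5,3)$ or $(5,3,3,3)$. Let $z$ be the positive eigenvector for the least eigenvalue of the Gram matrix of $K_0$, with least coefficient $1$. Its coefficients are $O(1)$, and $B(z,\alpha_r)\le0$ for all $r\in K$.

For some $r\in K$ we have $B(z,\alpha_r)\le-\varepsilon$, where $\varepsilon>0$ is absolute. This is clear if $K_0$ is one of the two paths. If $K_0$ is affine, then $K\ne K_0$. So either $K$ has a further vertex adjacent to $K_0$, or some label of $K_0$, necessarily at most $6$, is larger in $K$. Both give the required $r$. Therefore
\[\varepsilon\min_{r\in K}d_r\le-B(z,d)\le2\hgt(z)=O(n).\]

By \eqref{products}, the sum of the coefficients of $d$ over the neighbours of a vertex $r\in K$ is at most $2d_r+4$. Take a path $r_1,\dots,r_k$ of distinct vertices of $K$ with $d_{r_1}$ minimal, and put $d_{r_0}=0$. Then
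\[d_{r_{i+1}}-d_{r_i}\le d_{r_i}-d_{r_{i-1}}+4\qquad(1\le i<k).\]
Hence $d_{r_k}\le kd_{r_1}+2k^2=O(n^2)$. Since $K$ is connected, this bounds every coefficient of $d$.
\end{proof}

\begin{thm}\label{lowlength}
Every low element has length $O(h^{14})$.
\end{thm}

\begin{proof}
Let $w\ne e$ be low and $\mu=\mu(w)$. We first show that $\ell(w)\le1/\mu$. Let $s_1\cdots s_k$ be a reduced word for $w$, with roots $\gamma_1,\dots,\gamma_k$. For all $y\in V$,
\[\hgt(s_{j-1}\cdots s_1(y))=\hgt(y)-2\sum_{i<j}B(\gamma_i,y).\]
Taking $y=\gamma_j$ gives $\hgt(\gamma_j)=1+2\sum_{i<j}B(\gamma_i,\gamma_j)$. So $\sigma=\gamma_1+\dots+\gamma_k$ satisfies
\[\hgt(\sigma)=B(\sigma,\sigma)\ge\mu\hgt(\sigma)^2,\]
and $k\le\hgt(\sigma)\le1/\mu$.

We now bound $\mu$ from below. By Proposition \ref{positive} there is a minimizer $x$ on a face of $\mathcal C(w)$ with positive definite span. This face is generated by small roots. By Carath\'eodory's theorem, $x=\sum_{i\in[p]}x_i\beta_i$ with $x_i\geq0$, where $\beta_1,\dots,\beta_p$ are linearly independent small roots in the face. Their span is positive definite, so by (R1) their reflections generate a finite group of rank $p\le n$.

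Fix $i\in[p]$. The span of the $\beta_j$ with $j\ne i$ is spanned by all but one of the roots in a suitable base of this finite root system. Let $f$ be the coordinate function of the remaining root of that base. Then $f(x)=x_if(\beta_i)$. We have $|f(\beta_i)|\ge1$ by (R2), and $|f(x)|\le h\|x\|$ by (R3). Thus $x_i\le h\sqrt\mu$.

If $H$ is the largest height of a small root, then $1=\hgt(x)\le nhH\sqrt\mu$. So $\ell(w)\le(nhH)^2$, and Lemma \ref{height} completes the proof.
\end{proof}

\section{The complexity of reversing}\label{main}

We can now pass to arbitrary words. The following example shows why the statement must assume convergence and must involve $M$.

\begin{ex}
Let $S=\{r,s,t\}$. If all labels are $3$, then $r^{-1}st$ reverses in two steps to $sr\,(s^{-1}tr)\,t^{-1}r^{-1}$. The factor in parentheses is the initial word with its letters permuted, so reversing never stops. If instead $r$ commutes with $s$ and $t$, and $m(s,t)=M$, then $T(s^{-1}tr)=M$.
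\end{ex}

\begin{thm}\label{mainthm}
There is an absolute constant $C$ with the following property. For every Coxeter system $(W,S)$ and every convergent word $z$ on $S\cup S^{-1}$,
\[T(z)\le(|z|+M)^C.\]
\end{thm}

\begin{proof}
Reversing introduces no new generators. So we may assume that $z$ is nonempty and that every element of $S$ occurs in it. Then $n\le|z|$ and $h=O(|z|+M)$. Let $\Lambda$ be the largest length of a low element.

Call a reduced word of a low element a \emph{positive block}, and its inverse a \emph{negative block}; empty blocks are allowed. Initially, regard each letter of $z$ as a block. Whenever a negative block $u^{-1}$ is followed by a positive block $v$, reverse the factor $u^{-1}v$ completely, to $v'u'^{-1}$.

Let $w\in W$ be represented by $uv'$. By Lemma \ref{roots}, the words $uv'$ and $vu'$ are reduced and $\mathcal C(w)=\mathcal C(u)+\mathcal C(v)$. So $w$ is low. By Theorem \ref{suffix}, $v'$ and $u'^{-1}$ are again blocks. By Theorem \ref{reduced}, the exchange takes at most $\Lambda^{727}$ steps.

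Each exchange lowers by one the number of pairs formed by a negative block and a later positive block. There are thus at most $|z|^2/4$ exchanges, after which all positive letters precede all negative ones. Hence
\[T(z)\le\tfrac14|z|^2\Lambda^{727}.\]
By Theorem \ref{lowlength}, $\Lambda=O((|z|+M)^{14})$. Since $|z|+M\ge3$, the implied constant can be absorbed into the exponent.
\end{proof}

Suppose that $W$ is finite. Then every word is convergent. If $z$ reverses to $v'u'^{-1}$, then $z$ is trivial in the Artin--Tits group if and only if $u'^{-1}v'$ reverses to the empty word \cite{De11}. A step adds fewer than $2M$ letters, so Theorem \ref{mainthm} bounds both reversings. This gives the following result, whose last assertion is the polynomial bound for the problem of Autord and Dehornoy.

\begin{cor}
Reversing solves the word problem in all Artin--Tits groups of spherical type in $(|z|+M)^{O(1)}$ steps. In particular, the number of steps needed to reverse a braid word is bounded by a polynomial in its length that does not depend on the number of strands.
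\end{cor}

Outside spherical type, the bound also tells us when to stop.

\begin{cor}
There is a polynomial time algorithm which, given an Artin--Tits presentation with its relations written out and two positive words $u,v$, decides whether $u$ and $v$ have a common right multiple and, if so, computes the least one.
\end{cor}

\begin{proof}
Reverse $u^{-1}v$ for at most $(|u|+|v|+M)^C$ steps. All words obtained have polynomial length. If we reach a word $v'u'^{-1}$, then $uv'$ represents the least common right multiple by Theorem \ref{complete}. Otherwise $(u,v)$ is not convergent by Theorem \ref{mainthm}, so there is no common right multiple.
\end{proof}

\end{document}
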